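\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\Lsp}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\dcfl}{\mathsf{logDCFL}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\R}{\mathbin{\mathrm{R}}}
\newcommand{\F}{\mathop{\mathrm{F}}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\Restrict}{\textsc{Restrict}}
\newcommand{\Test}{\textsc{Test}}

\begin{document}

\title{On the Space Complexity of\\ Temporal-Logic Path Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Path checking asks whether a finite trace satisfies a temporal formula. For
$\ltl$ and $\mtl$ the problem is known to be $\NC^1$-hard and to lie in
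$\AC^1[\dcfl]$, which gives space $O(\log^3 N)$ on inputs of size $N$. We show
that $\mtl$ path checking, with past operators and arbitrary intervals, takes
only $O(\log N/\log\log N)$ rounds of logspace computation. It therefore lies
in $\AC^1[\Lsp]$ and in space $O(\log^2 N/\log\log N)$. This space bound is
optimal, already for future-only $\ltl$, unless all Boolean circuits of depth
$d$ and size $d^{O(1)}$ can be evaluated in space $o(d)$. Moreover, a logspace
algorithm for $\ltl$ path checking would improve Savitch's theorem. Our methods
also evaluate upward stratified monotone circuits in logspace, and decide
reachability in layered grid graphs in space $O(\log^2 N/\log\log N)$.
\end{abstract}

\section{Introduction}

Runtime monitors, test oracles and statistical model checkers all repeat one
basic step: they decide whether a finite trace satisfies a temporal formula.
This is the \emph{path-checking problem}. Tabulating every subformula at every
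position solves it in polynomial time. Its exact complexity has been an open
question since the work of Demri and Schnoebelen~\cite{DS} and of Markey and
Schnoebelen~\cite{MS}.

Kuhtz and Finkbeiner placed $\ltl$ path checking in $\AC^1[\dcfl]$~\cite{KF09},
and later added past and bounded operators~\cite{KF12}. Bundala and
Ouaknine~\cite{BO} obtained the same bound for all of $\mtl$; over data words
the problem becomes $\mathsf{P}$-complete~\cite{FLQ}. These parallel algorithms
contract the formula in $O(\log N)$ rounds, each of which calls a $\dcfl$
procedure for planar monotone circuits~\cite{BLMS,CD}. Standard simulations
turn this into space $O(\log^3 N)$. To our knowledge, neither this upper bound
nor the $\NC^1$ lower bound inherited from Boolean formulae has been improved.

In this paper, we improve both the cost of a round and the number of rounds. We
show that $\mtl$ path checking takes $O(\log N/\log\log N)$ rounds of
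\emph{logspace} computation, and hence space $O(\log^2 N/\log\log N)$
(Theorem~\ref{thm:main}). Formulae of polylogarithmic size are checked in
logarithmic space.

We also give evidence that no further improvement is possible. Any circuit of
size $s$ and depth $d\ge\log s$, planar or not, reduces to an $\ltl$ instance of
size $2^{O(\sqrt{d\log s})}$ (Theorem~\ref{thm:lower}). When $s=d^{O(1)}$, our
algorithm solves this instance in space $O(d)$, which is Borodin's classical
bound for circuits of depth $d$~\cite{Borodin}. Any asymptotically better
algorithm for path checking would beat that bound.

We keep the framework of~\cite{KF09,BO}: formula contexts are represented by
planar circuits from which constants have been eliminated. As in~\cite{BLMS},
we analyse such a circuit by following its intervals of true gates. Contracting
a tree by a large factor in each round is in the spirit of~\cite{GMT}, and the
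choice of parameters in our reduction resembles that of
Williams~\cite{Williams}. There are two new ingredients. The first is a
recursion that evaluates a planar circuit while storing $O(1)$ bits each time
its input is halved. The second lets $\log^{1/6}N$ nested circuits share one
such recursion.

In summary, we obtain (i)~matching upper and lower bounds on the space needed
for $\ltl$ and $\mtl$ path checking,\footnote{The lower bound is conditional;
see Corollary~\ref{cor:lower}. All upper bounds are unconditional.} (ii)~a
logspace algorithm for upward stratified monotone circuits, previously known to
be in $\dcfl$~\cite{BLMS,CD}, and (iii)~space $O(\log^2N/\log\log N)$ for upward
layered monotone circuits, previously known to be in
$\AC^1[\dcfl]$~\cite{LMS,BO}. The last result covers reachability in layered
grid graphs~\cite{ABCDR,CT}, for which we know of no earlier space bound below
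Savitch's $O(\log^2N)$~\cite{Savitch}.

\section{Preliminaries}

A \defemph{word} is a nonempty vector over $\{0,1\}$, and a \defemph{window} is
a nonempty interval of positions. We write $\bigvee x[i,j]$ and
$\bigwedge x[i,j)$ for the disjunction and conjunction of the letters of $x$ in
the indicated intervals. An empty conjunction is $1$. Constant words are
written $\mathbf0$ and $\mathbf1$.

\textbf{Temporal Logics:} We use $\mtl$ as in~\cite{BO}. Formulae are built
from literals by $\wedge$, $\vee$, the operators
$\mathrm{X}_I,\U_I,\R_I$, and their past counterparts. A trace has positions
$1,\dots,n$ with timestamps $t_1<\dots<t_n$, written in binary. We identify a
formula with the word of its truth values, so that
\[
(\varphi\U_I\psi)(i)=\bigvee_{j\ge i,\ t_j-t_i\in I}
\Big(\psi(j)\wedge\bigwedge\varphi[i,j)\Big).
\]
The operator $\R_I$ is the dual of $\U_I$, and $\mathrm{X}_I\varphi$ holds at
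$i<n$ if $t_{i+1}-t_i\in I$ and $\varphi(i+1)=1$. Past operators are mirror
images. In $\ltl$ all intervals are $[0,\infty)$, and $\F\varphi$ abbreviates
$\top\U\varphi$. Path checking asks for $\varphi(1)$. We write $N$ for the size
of the whole input and $m$ for the size of $\varphi$.

\textbf{Circuits and Programs:} A monotone circuit is \defemph{upward layered}
if its gates are given in ordered layers, with wires only between consecutive
layers and no two wires crossing. It is \defemph{stratified} if constants occur
only in the first layer. CVP is the problem of evaluating a circuit.

A \defemph{program} is a sequence of instructions acting on words of a fixed
length. The instruction $\mathrm{dup}_i$ duplicates letter $i$, and
$\mathrm{del}_i$ deletes it. The instructions $\mathrm{and}_i$ and
$\mathrm{or}_i$ replace letters $i,i+1$ by their conjunction or disjunction. An
upward stratified monotone circuit is a program: in each layer, copy every
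letter once per outgoing wire and then merge consecutive groups. A
\defemph{planar map} is a map computed by a program that may also overwrite
letters with constants. The following simplification goes back to~\cite{KF09}.

\begin{lemma}\label{lem:const}
For every planar map $C$ there is a program $g$ such that
$C(x)=C(\mathbf0)\vee(C(\mathbf1)\wedge g(x))$ for all $x$. It can be built in
logspace from the instructions of $C$ and the intermediate words of $C$ on
$\mathbf0$ and on $\mathbf1$.
\end{lemma}

\textbf{Terms:} A \defemph{term} is a tree whose leaves are words. An inner
node is a letterwise $\wedge$ or $\vee$, a program, or an \defemph{until node}
\[
(x\U_h y)(r)=\bigvee_{r\le j\le h(r)}\Big(y(j)\wedge\bigwedge x[r,j)\Big),
\]
where $h$ is nondecreasing and $h(r)\ge r$. We also allow the dual of an until
node and the mirror images of both. These are handled by exchanging $0$ with
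$1$ or left with right, and we do not treat them separately. The size of a term
counts its instructions and the lengths of all its words, including the
intermediate ones. Part~(a) below is essentially~\cite[Section~4]{BO}.

\begin{lemma}\label{lem:terms}
(a) An until node with one argument fixed is a planar map. It can be written,
in logspace, as a program followed by overwriting some letters with constants.
(b) An $\mtl$ formula of size $m$ and a trace can be turned in logspace into a
term with $O(m)$ nodes and the same value.
\end{lemma}

\textbf{Complexity Classes:} The class $\AC^1[\mathcal C]$ consists of the
problems decided by uniform polynomial-size circuits of logarithmic depth with
unbounded fan-in and oracle gates for $\mathcal C$. Recall that
$\Lsp\subseteq\dcfl\subseteq\AC^1$. A problem is solved in $r$
\defemph{logspace rounds} if the answer is obtained by composing $r$ logspace
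computations, drawn from a fixed finite set, and all intermediate results have
size bounded by a fixed polynomial in $N$. Such a problem is decidable in space
$O(r\log N)$, and by circuits of depth $O(r)$ with oracle gates for $\Lsp$.

\section{Reduction from general CVP to $\ltl$ path checking}
\label{sec:lower}

Consider an arbitrary circuit with $s$ gates of fan-in two, depth at most $d$
and given inputs, where $\log s\le d\le s$. We cut it into slices of depth $b$.
Each slice is unfolded along the trace, and the sequence of slices is unfolded
in the formula.

Put $r=\lceil 2d/b\rceil$. Keeping each gate together with its negation makes
the circuit monotone. Now repeat all gates in every layer, and update
conjunctions in odd layers and disjunctions in even ones. This gives an
equivalent circuit with layers $0,\dots,rb$, each of $w=O(s)$ gates. Layer $0$
holds constants. In any other layer all gates have the same type, and each has
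two, possibly equal, predecessors in the layer below.

The trace consists of segments $\sigma_r,\dots,\sigma_0$ from left to right.
The positions of a segment are the pairs
$(g,\omega)\in\{1,\dots,w\}\times\{0,1\}^b$ in lexicographic order. The
proposition $e_{\ell,g}$ holds only at $(g,0^b)$ in $\sigma_\ell$. We build
formulae $\Phi_\ell$ whose value at this position is the value of gate $g$ in
layer $\ell b$. For $\Phi_0$ a proposition suffices.

Let $\ell\ge1$, and read $\omega$ as a sequence of choices of a predecessor.
The proposition $p_{\ell,g}$ holds at $(g',\omega)$ in $\sigma_\ell$ if
$\omega$ leads from gate $g'$ of layer $\ell b$ to gate $g$ of layer
$(\ell-1)b$. Then
\[
\bigvee_{g=1}^{w}\Big(p_{\ell,g}\wedge\F\,(e_{\ell-1,g}\wedge\Phi_{\ell-1})\Big)
\]
writes on $\sigma_\ell$ the leaves of the $w$ complete binary trees that unfold
the slice.

We evaluate these trees in $b$ steps, storing the value of each subtree at its
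first position. For $1\le t\le b$, cut the trace into aligned blocks of length
$2^t$. Let $a_t$ fail exactly at the last position of each block, and let $o_t$
hold exactly at the first positions of the half-blocks. Step $t$ applies one of
the contexts
\[
a_t\U(o_t\wedge X)\qquad\text{or}\qquad\neg a_t\R(\neg o_t\vee X),
\]
according as layer $(\ell-1)b+t$ consists of disjunctions or conjunctions. At
the first position of a block, these compute the disjunction and the
conjunction of the values stored for its two halves. The result of step $b$ is
$\Phi_\ell$. If $g$ is the output gate, the final formula is
$\F\,(e_{r,g}\wedge\Phi_r)$.

Since $|\Phi_\ell|\le w|\Phi_{\ell-1}|+O(w+b)$, the formula has size
$O((w+b)w^r)$. The trace has length $(r+1)w2^b$ and $O(rw+b)$ propositions.
Both can be written out using $O(b+r\log w)$ bits of counters. Taking
$b=\lceil\sqrt{d\log s}\,\rceil$, we obtain:

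\begin{theorem}\label{thm:lower}
The CVP for circuits of size $s$ and depth $d$, where $\log s\le d\le s$,
reduces in space $O(\sqrt{d\log s})$ to future-only $\ltl$ path checking on
instances of size $2^{O(\sqrt{d\log s})}$.
\end{theorem}

For $s=d^{O(1)}$ we have $\log N=O(\sqrt{d\log d})$, and so
$\log^2N/\log\log N=O(d)$. For an $\NC^i$ circuit on $n$ inputs we have
$\log N=O(\log^{(i+1)/2}n)$. Composing the reduction with an algorithm for path
checking therefore gives:

\begin{corollary}\label{cor:lower}
\begin{enumerate}
\item If future-only $\ltl$ path checking is in space
$o(\log^2N/\log\log N)$ then, for every $c$, circuits of depth $d$ and size at
most $d^c$ can be evaluated in space $o(d)$.
\item If it is in $\DSPACE(\log^\delta N)$ with $\delta\ge1$, then
$\NC^i\subseteq\DSPACE(\log^{\delta(i+1)/2}n)$ for all $i\ge1$. In particular,
if it is in $\Lsp$ then $\NL\subseteq\NC^2\subseteq\DSPACE(\log^{3/2}n)$.
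\end{enumerate}
\end{corollary}

The best bounds we know for the circuits in the first item are
$O(d)$~\cite{Borodin} and $\sqrt s\,\log^{O(1)}s$~\cite{Williams}. The latter
gives no gain when $s\ge d^2$.

\section{Upward stratified CVP is in logspace}
\label{sec:walls}

Fix a program $f$ and an input $x$ of length $n$. Flank $x$ by letters
$x(0)=x(n+1)=1$ that $f$ does not touch. \defemph{Gap} $g$ lies between letters
$g$ and $g+1$. It holds a \defemph{rising wall} if these letters are $01$, and
a \defemph{falling wall} if they are $10$.

The instruction $\mathrm{dup}_i$ moves the walls in gaps $g\ge i$ one step
right, and $\mathrm{del}_i$ moves them one step left. Both $\mathrm{and}_i$ and
$\mathrm{or}_i$ move the walls in gaps $g>i$ one step left. They also move a
wall in gap $i$ one step left if it is falling (for $\mathrm{and}_i$) or rising
(for $\mathrm{or}_i$). On any particular word an instruction just duplicates or
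deletes a letter. Hence the walls of the new word are the moved walls, except
that at most one pair of consecutive walls land in the same gap. These two
\defemph{collide} and disappear.

The route of a wall depends only on its type and its initial gap. It is
computable in logspace, and it is nondecreasing in the initial gap. For an
output position $q$, let $\alpha(q)\in[1,n]$ be the first gap whose rising
route ends in a gap $\ge q$. Define $\beta(q)$ in the same way for falling
routes. So a rising wall ends left of letter $q$ exactly when it starts left of
letter $\alpha(q)$.

Let $z$ be the flanked word whose walls are those walls of $x$ that never
collide. A \defemph{run} is a maximal constant interval of $z$, and its letter
is its \defemph{colour}. Its \defemph{image} is the corresponding interval of
$f(x)$, delimited by the final positions of the same walls.

\begin{lemma}\label{lem:runs}
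(a) Each output position $q$ lies in the image of a run that meets the closed
interval between $\alpha(q)$ and $\beta(q)$. Moreover,
$f(x)(q)=\bigvee z[\beta(q),\alpha(q)]$ if $\beta(q)\le\alpha(q)$, and
$f(x)(q)=\bigwedge z[\alpha(q),\beta(q)]$ if $\alpha(q)\le\beta(q)$.

(b) Let $K$ be a run of colour $e$. If $x'(i)=e$ for all $i\in K\cap[1,n]$ with
$x(i)=e$, then $f(x')$ equals $e$ on the image of $K$.
\end{lemma}

It thus suffices to find the run containing a given position $p\in[1,n]$, which
we call the \defemph{pivot}. For each $i\in[0,n+1]$ with $x(i)=1$, write down a
rising wall in gap $i-1$, named $i-\frac13$, and a falling wall in gap $i$,
named $i+\frac13$. The \defemph{list} of an interval of positions is the
sequence of walls written for its letters. We call such an interval a
\defemph{block}.

For walls $a<b$ of opposite types, let $T(a,b)$ be the least number of
instructions after which the route of $a$ is at or right of the route of $b$.
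Put $T(a,b)=\infty$ if this never happens, or if $a$ or $b$ is one of the two
outermost walls. The \defemph{key} of the pair is
\[
\kappa(a,b)=\big(T(a,b),\ -\mathrm{dist}(p,[a,b]),\ b-a,\ a\big),
\]
ordered lexicographically. Distinct pairs have distinct keys. Since routes are
monotone,
\begin{equation}\label{eq:mono}
\kappa(a,b)<\kappa(a',b')\quad\text{if $[a,b]\subsetneq[a',b']$ and $a,a'$ have
the same type.}
\end{equation}

In a list, let $w^-$ and $w^+$ denote the neighbours of a wall $w$. An adjacent
pair $(a,b)$ is \defemph{removable} if $a^-$ and $b^+$ exist and $\kappa(a,b)$
is smaller than both $\kappa(a^-,a)$ and $\kappa(b,b^+)$. Deleting removable
pairs for as long as possible gives the \defemph{reduced list}. Its adjacent
pair of largest key is its \defemph{peak}.

\begin{lemma}\label{lem:peak}
The reduced list does not depend on the order of deletions. Its keys increase
up to the peak and decrease after it. The peak for the block $[0,n+1]$ consists
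of the two walls enclosing the run that contains $p$.
\end{lemma}

To find the peak by halving, we need two more kinds of distinguished walls. Let
$X$ and $Y$ be reduced lists, with $X$ entirely left of $Y$.
\begin{itemize}
\item A wall $y$ \defemph{stops} a wall $w<y$ of the opposite type if $y^+$
exists and $\kappa(w,y)<\kappa(y,y^+)$. For $w$ left of $Y$, let $\hit(w,Y)$ be
the first wall of $Y$ that stops $w$. The mirror image is $\hit(X,w)$.
\item A \defemph{bridge} of $(X,Y)$ is a pair $d\in X$, $a\in Y$ of opposite
types such that $d^-$ and $a^+$ exist and $\kappa(d,a)$ is smaller than both
$\kappa(d^-,d)$ and $\kappa(a,a^+)$. The \defemph{greatest} bridge is the one
of largest key.
\end{itemize}

A \defemph{selector} is an expression of one of the following forms. Its value
may be undefined.
\begin{enumerate}
\item Either peak wall of the reduced list of a block.
\item $\hit(w,Y)$ or $\hit(X,w)$, where $w$ is of form 1 and $X$ or $Y$ is the
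reduced list of a block.
\item Either wall of the greatest bridge of $(X,Y)$. Each of $X,Y$ is the
reduced list of a block, or a two-element list of selectors of forms 1 and 2.
\item The first or last position of a block that holds a given letter.
\end{enumerate}
A \defemph{test} asks whether a selector is defined or rising, compares it with
another selector or with a fixed number, or compares the keys of two pairs of
selectors. Selectors of form 4 in a test may refer to different words. There
are finitely many kinds of test, and each involves a bounded number of blocks.

\begin{lemma}\label{lem:halve}
Cut every block of a test into two parts, one of which may be empty. The test
can then be answered, by a fixed finite procedure, from a bounded number of
tests on the parts. These have the same program, pivot and fixed number.
\end{lemma}

If all blocks of a test are single letters or are known to be constant, then
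their reduced lists have at most two walls each. Such a test is answered
directly in logspace. We reach this case by applying Lemma~\ref{lem:halve}
recursively to depth $O(\log n)$. Each level stores only $O(1)$ bits: the kind
of the current test, which halves it uses, and the answers received so far. The
endpoints of the blocks are recomputed from these bits when needed.
Lemma~\ref{lem:peak} now gives $z$, and Lemma~\ref{lem:runs}(a) gives $f(x)$.
Therefore:

\begin{theorem}\label{thm:strat}
Programs can be evaluated in logspace. In particular, the CVP for upward
stratified monotone circuits is in $\Lsp$.
\end{theorem}

\section{Terms with few nodes}
\label{sec:few}

Fix a term with $k$ nodes and size at most $N$. Composing
Theorem~\ref{thm:strat} along the term would cost $\log N$ bits per node.
Instead, we let all nodes share one descent from large windows to small ones.
The influence of the letters outside the current window is recorded in a short
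description, called a sketch.

\textbf{Widths:} Each inner node $v$ has two nondecreasing maps $\alpha,\beta$
from its positions to those of its children. For $\wedge$ and $\vee$ both are
the identity. For a program they are the maps of Section~\ref{sec:walls}. For
an until node, $\alpha$ is the identity and $\beta=h$. Define
\[
\gamma_v(q)=q+\sum_{u\text{ child of }v}\big(\gamma_u(\alpha(q))+\gamma_u(\beta(q))\big).
\]
This function is strictly increasing and at most $5^kN$. It is computable in
space $O(k+\log N)$, by summing over downward paths.

The \defemph{width} of a window $W=[p,q]$ of $v$ is $\gamma_v(q)-\gamma_v(p)$.
Put $I=[\alpha(p),\alpha(q)]$ and $J=[\beta(p),\beta(q)]$. In each child, the
widths of $I$ and $J$ add up to at most that of $W$. So if $I$ and $J$ meet,
then $I\cup J$ is no wider than $W$. Cutting a window at the midpoint of its
$\gamma$-values at least halves its width, and a window of width $0$ is a
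single position.

\textbf{Sketches:} A \defemph{sketch} on $(v,W)$ is an expression that denotes
a word indexed by $W$. It has one of four forms.
\begin{itemize}
\item \defemph{Atomic}: a constant or, if $v$ is a leaf, the restriction of its
word to $W$.
\item \defemph{Plain}: two bits $c,c'$ and a sketch on $(u,H)$ for each child
$u$. Extend the children's words by $c$ on the left and by $c'$ on the right,
apply the operation of $v$, and restrict to $W$. If $I$ and $J$ meet, then
$H=I\cup J$. Otherwise $v$ must be a program and $H$ is $I$ or $J$. In that
case the sketch is called \defemph{thin}.
\item \defemph{Fork}, for a program with $I\cap J=\emptyset$: the conjunction
or disjunction of two \defemph{branches} on $(v,W)$, each thin or constant.
\item \defemph{Split}, for an until node with $I\cap J=\emptyset$: sketches
$S_1,S_2$ for the two children on $W$, and a sketch $S_3$ for the second child
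on $J$, called the \defemph{far part}. Extend $S_1$ by ones to a word $x$, and
extend $S_2,S_3$ by zeros to a word $y$. The split denotes $x\U_hy$ on $W$.
\end{itemize}
As the only exception, the \defemph{initial sketch} is plain at every inner
node, with $W$ and $H$ containing all positions. It denotes the value of the
term. The width of a sketch is the largest width of a window in it. Apart from
the initial sketch and its subsketches, this is the width of $W$.

A thin sketch with $H=I$ denotes a word in $0^*1^*$. Indeed, a falling wall
that ends between two letters of $W$ starts between two letters of $J$, and the
extended word is constant on $J$. Likewise, if $H=J$ the word lies in $1^*0^*$.

A \defemph{doubling} is a fork, or a split in which neither $S_2$ nor $S_3$ is
a constant. A sketch without doublings is \defemph{pure}. It uses each node of
the term at most once, and so has size $O(k)$. \emph{We require all branches
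and far parts to be pure.} Every node then occurs at most once outside branches
and far parts, so a sketch has size $O(k^2)$. All its windows can be recomputed
from $W$, and the rest is described by $O(k^2)$ bits. The next lemma is what
lets us maintain purity.

\begin{lemma}\label{lem:prune}
Let $S$ be a sketch and $D$ a doubling in it. The position of the first $1$ of
$S$, or its absence, is preserved by at least one of the following replacements
for $D$:
\begin{itemize}
\item a constant;
\item one of the branches, if $D$ is a fork;
\item $D$ with $S_2:=0$, with $S_3:=0$, or with $S_3:=1$, if $D$ is a split.
\end{itemize}
The same holds for the last $1$, the first $0$ and the last $0$.
\end{lemma}

To \defemph{prune} a sketch, we remove its doublings one at a time. A valid
replacement is found by tests that compare selectors of form 4 in the old and
the new sketch. The value of a thin sketch is determined by its first or last
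$1$, and a split depends on its far part only through the first $1$. So thin
sketches and far parts can be pruned without changing any value.

\textbf{Restriction:} Given a sketch $S$ on $(v,W)$ and a window
$W'=[p',q']\subseteq W$, the procedure $\Restrict(S,W')$ builds a sketch on
$(v,W')$. Let $I',J'$ be the windows associated with $W'$. Atomic sketches are
restricted directly. For $\wedge$, $\vee$ and forks, we restrict the two parts.
Two cases remain.

\emph{A plain sketch at a program $f$.} Let $S_0$ be the sketch of the child on
$H$, let $x$ be its extended word, and let $z$ be as in
Section~\ref{sec:walls}. For $H'\subseteq H$, let $P(H')$ be the plain sketch
with child $\Restrict(S_0,H')$ and bits $z(\min H')$, $z(\max H')$.
\begin{itemize}
\item If $I'$ and $J'$ meet, return $P(I'\cup J')$.
\item If $J'$ is left of $I'$, return $1$ if $z$ has a $1$ in
$[\max J',\min I']$. Otherwise return $P(I')\vee P(J')$ with both branches
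pruned, omitting a branch whose window lies outside $H$.
\item If $I'$ is left of $J'$, proceed dually.
\end{itemize}
In particular, a thin sketch restricts to a pure thin sketch or a constant.

\emph{An until node.} If $I'$ and $J'$ meet, then $S$ is plain, and we restrict
both children to $I'\cup J'$. Otherwise let $x,y$ be the extended words of the
children. We return a split whose $S_1,S_2$ are the restrictions of $x,y$ to
$W'$. Let $j$ be the first position after $q'$ with $y(j)=1$. The far part is
$0$ if $j$ does not exist or $x$ has a $0$ strictly between $q'$ and $j$.
Otherwise it is $1$ if $j<h(p')$, and it is the pruned restriction of $y$ to
$J'$ if $j\ge h(p')$.

Call a block \defemph{sketched} if it lies in the window of a sketch that
supplies its letters.

\begin{lemma}\label{lem:restrict}
$\Restrict(S,W')$ denotes the restriction of $S$ to $W'$. Apart from positions,
the procedure stores $O(k^3)$ bits. All its decisions are made by tests of two
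kinds:
\begin{itemize}
\item[(A)] tests whose blocks are constant, or are sketched by subsketches of
$S$ at nodes strictly below $v$;
\item[(B)] tests on sketches no wider than $W'$, at $v$ or below.
\end{itemize}
\end{lemma}

\textbf{The Recursion:} Put $\Delta=\lceil\sqrt{\log N}\rceil$. The procedure
$\Test$ answers a test whose blocks are constant or sketched. The
\defemph{level} of a call is the largest width of its sketches. Its
\defemph{height} is the largest height of their nodes in the term.

At level $0$ all windows are single positions. We evaluate the sketches bottom
up, keeping $O(1)$ bits per node and using Theorem~\ref{thm:strat} at programs.
We then answer the test directly. At a positive level, we apply
Lemma~\ref{lem:halve} recursively to depth $\Delta$, halving the width of every
sketched block each time. For each test reached at depth $\Delta$, we use
$\Restrict$ to obtain sketches on exactly its sketched blocks, and then call
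$\Test$. The tests needed by $\Restrict$ are also answered by $\Test$.

A nested call of kind (A) has smaller height and no larger level. Every other
nested call has no larger height, and its level is smaller by a factor of at
least $2^\Delta$. The recursion therefore has depth
$O(k+\log(5^kN)/\Delta)$.

Each call stores $O(\Delta)$ bits for the halving steps and $O(k^3)$ bits for
sketches and for $\Restrict$. \emph{It stores no positions.} A call has $O(1)$
positions as parameters: the endpoints of its blocks and of the root windows of
its sketches, its pivot, and its fixed number. These are computable in space
$O(k+\log N)$ from the parameters of the caller and the bits the caller has
stored. So whenever a position is needed, we recompute it in one pass through
the stack, in a work area shared by all calls. The total space is
\[
O\Big(\big(k+\tfrac{k+\log N}{\Delta}\big)(\Delta+k^3)+\log N\Big),
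\]
which is $O(\log N)$ when $k=O(\log^{1/6}N)$. To obtain letter $q$ of the value
of the term, we restrict the initial sketch to $\{q\}$ and evaluate the result.
Hence:

\begin{theorem}\label{thm:few}
Terms of size at most $N$ with $O(\log^{1/6}N)$ nodes can be evaluated in space
$O(\log N)$.
\end{theorem}

\section{$\mtl$ path checking in space $O(\log^2N/\log\log N)$}

By Lemma~\ref{lem:terms}, it suffices to evaluate a term with $O(m)$ nodes and
size $N^{O(1)}$. Put $K=\max(2,\lfloor\log^{1/6}N\rfloor)$. We contract the
term by a factor of $K$ in each round.

A \defemph{context} is a subterm in which one subterm has been replaced by a
variable. Table $i$ holds the value of every subterm with at most $K^i$ nodes.
It also holds $C(\mathbf0)$ and $C(\mathbf1)$ for every context $C$ with at
most $K^i$ nodes besides the variable. Every table has size bounded by a fixed
polynomial in $N$, and table $0$ is given by Theorem~\ref{thm:strat}.

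From table $i$ we can write each of its contexts, in logspace, as
\begin{equation}\label{eq:context}
C(x)=C(\mathbf0)\vee(C(\mathbf1)\wedge g(x))
\end{equation}
for a program $g$. Indeed, the subterms hanging off the path from the variable
to the root have their values in the table. By Lemma~\ref{lem:terms}(a), each
node on that path then acts as a program followed by overwriting. The words
entering the node on inputs $\mathbf0$ and $\mathbf1$ are in the table too.
Theorem~\ref{thm:strat} gives all intermediate words, and
Lemma~\ref{lem:const} gives $g$.

Now consider an entry of table $i+1$. It is the value of a tree with at most
$K^{i+1}+1$ nodes, in which one leaf may be a constant substituted for a
variable. Mark that leaf, the root, and every $\lceil K^i/2\rceil$-th node in
preorder. Then close the marked set under least common ancestors. This marks
$O(K)$ nodes, and can be done in logspace.

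By the closure, each connected component of unmarked nodes has at most one
marked node directly below it. So it is a subterm or a context of the original
term. It occupies at most two unmarked intervals of the preorder, and hence has
at most $K^i$ nodes. Replace each such subterm by its value and each such
context by~\eqref{eq:context}. The result is a term with $O(K)$ nodes and size
$N^{O(1)}$, which Theorem~\ref{thm:few} evaluates in logspace.

So table $i+1$ is computable in logspace from the term and table $i$. After
$O(1+\log m/\log K)$ rounds the table contains the value of the whole term.
Therefore:

\begin{theorem}\label{thm:main}
$\mtl$ path checking can be solved in $O(1+\log m/\log\log N)$ logspace rounds.
In particular, it lies in
\[
\AC^1[\Lsp]\ \cap\ \DSPACE(\log^2N/\log\log N),
\]
and it lies in $\Lsp$ for formulae of size $\log^{O(1)}N$.
\end{theorem}

By Corollary~\ref{cor:lower}, any asymptotic improvement of this space bound,
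even for future-only $\ltl$, would evaluate circuits of depth $d$ and size
$d^{O(1)}$ in space $o(d)$.

The argument applies to arbitrary terms. A layer of an upward layered monotone
circuit is a program followed by a conjunction and a disjunction with fixed
words, so the whole circuit is a term. Reachability in a grid graph whose edges
point north or east is computed by such a circuit: the layers are the
antidiagonals, the source is the constant $1$, and every other vertex is the
disjunction of its in-neighbours.

\begin{corollary}
The CVP for upward layered monotone circuits and reachability in layered grid
graphs are both in $\DSPACE(\log^2N/\log\log N)$.
\end{corollary}

\section{Conclusion}

Unless Borodin's simulation of depth by space can be improved for circuits of
size polynomial in their depth, $\log^2N/\log\log N$ is the right space bound
for path checking. This holds for $\ltl$ and $\mtl$ alike, with or without past
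operators, so within these logics neither timing constraints nor the past
changes the bound.

We have not proved an unconditional lower bound; a superlogarithmic one would
separate $\Lsp$ from $\mathsf P$. Nor have we shown that path checking is
complete for a standard class. It also remains open whether polynomial time and
polylogarithmic space can be achieved simultaneously, and whether our bound for
layered grid graphs extends to all planar digraphs.

\begin{thebibliography}{15}

\bibitem{ABCDR}
E.~Allender, D.~A.~M. Barrington, T.~Chakraborty, S.~Datta, and S.~Roy.
Grid graph reachability problems. In \emph{CCC}, 2006.

\bibitem{BLMS}
D.~A.~M. Barrington, C.-J. Lu, P.~B. Miltersen, and S.~Skyum.
On monotone planar circuits. In \emph{CCC}, 1999.

\bibitem{Borodin}
A.~Borodin. On relating time and space to size and depth.
\emph{SIAM Journal on Computing}, 6(4), 1977.

\bibitem{BO}
D.~Bundala and J.~Ouaknine. On the complexity of temporal-logic path checking.
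In \emph{ICALP}, 2014. Full version: arXiv:1312.7603.

\bibitem{CT}
D.~Chakraborty and R.~Tewari. An $O(n^\epsilon)$ space and polynomial time
algorithm for reachability in directed layered planar graphs.
\emph{ACM Transactions on Computation Theory}, 9(4), 2017.

\bibitem{CD}
T.~Chakraborty and S.~Datta. One-input-face MPCVP is hard for L, but in
LogDCFL. In \emph{FSTTCS}, 2006.

\bibitem{DS}
S.~Demri and Ph.~Schnoebelen. The complexity of propositional linear temporal
logics in simple cases. \emph{Information and Computation}, 174(1), 2002.

\bibitem{FLQ}
S.~Feng, M.~Lohrey, and K.~Quaas. Path checking for MTL and TPTL over data
words. arXiv:1412.3644, 2014.

\bibitem{GMT}
H.~Gazit, G.~L. Miller, and S.-H. Teng. Optimal tree contraction in the EREW
model. In \emph{Concurrent Computations}. Plenum, 1988.

\bibitem{KF09}
L.~Kuhtz and B.~Finkbeiner. LTL path checking is efficiently parallelizable.
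In \emph{ICALP}, 2009.

\bibitem{KF12}
L.~Kuhtz and B.~Finkbeiner. Efficient parallel path checking for linear-time
temporal logic with past and bounds.
\emph{Logical Methods in Computer Science}, 8(4), 2012.

\bibitem{LMS}
N.~Limaye, M.~Mahajan, and J.~M.~N. Sarma. Evaluating monotone circuits on
cylinders, planes and tori. In \emph{STACS}, 2006.

\bibitem{MS}
N.~Markey and Ph.~Schnoebelen. Model checking a path. In \emph{CONCUR}, 2003.

\bibitem{Savitch}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape
complexities. \emph{Journal of Computer and System Sciences}, 4(2), 1970.

\bibitem{Williams}
R.~R. Williams. Simulating time with square-root space. In \emph{STOC}, 2025.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:const}}

Call a letter of an intermediate word \emph{live} if it is $0$ on input
$\mathbf0$ and $1$ on input $\mathbf1$. By monotonicity, every other letter is
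constant. If no output letter is live, any $g$ with the right lengths will do.

Otherwise, follow the subword of live letters. Duplicating, deleting or merging
live letters acts on this subword as the same instruction. Overwriting a live
letter deletes it. Merging a live letter with a constant either preserves or
deletes it. All other instructions leave the subword unchanged. Finally,
duplicate letters so that each live output letter reaches its position in
$C(x)$. This gives $g$. \qed

\section{Proof of Lemma~\ref{lem:terms}}

We first recall from~\cite{BO} that a \emph{window map}
$x\mapsto(\bigvee x[L_i,R_i])_i$, with $L_i\le R_i$ both nondecreasing, is a
program. At stage $\ell$, keep the disjunction over every subinterval of length
$\ell$ of a window, and over every whole window of smaller length. None of
these intervals lies strictly inside another at both ends, so they are ordered
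from left to right. Each interval of stage $\ell+1$ is an interval of stage
$\ell$ or the union of two consecutive ones, and the wires do not cross. The
same holds for conjunctions. Constant outputs can be added afterwards, by
duplicating and overwriting.

(a) For fixed $x$, the letter $(x\U_hy)(r)$ is $\bigvee y[r,j]$, where $j$ is
the smaller of $h(r)$ and the first zero of $x$ at or after $r$. For fixed $y$,
let $j$ be the first one of $y$ at or after $r$. The letter is then
$\bigwedge x[r,j)$ if $j$ exists and $j\le h(r)$, and $0$ otherwise. Both are
window maps with some constant outputs.

(b) Literals are leaves, and $\mathrm X_I$ is a window map with some constant
outputs. Any such map is a program followed by a conjunction and a disjunction
with fixed words. By symmetry it remains to treat $\varphi\U_I\psi$ for
nonempty $I$, using each argument once.

Let $L(i)$ be the least $j\ge i$ for which $t_j-t_i$ satisfies the lower bound
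of $I$. Let $R(i)$ be the greatest $j$ for which it satisfies the upper bound.
Where $L(i)$ is undefined the result is $0$. Form a lattice path
$(i_s,j_s)_{1\le s\le M}$ of unit steps that visits the points $(i,L(i))$ in
order. Between two of these points it first increases $j$ and then $i$, and at
the end it increases $j$ up to $n$. Then $i_s\le j_s$ throughout. With
$j_{M+1}=j_M$, define
\[
\begin{array}{ll}
x(2s-1)=\bigwedge\varphi[i_s,j_s),\qquad & y(2s-1)=0,\\[2pt]
x(2s)=\bigwedge\varphi[i_s,j_{s+1}), & y(2s)=\psi(j_s).
\end{array}
\]
For $r\in\{2s-1,2s\}$, let $h(r)$ be the maximum of $r$ and of all $2s'$ with
$j_{s'}\le R(i_s)$. This function is nondecreasing.

Consecutive intervals in the definition of $x$ leave no holes, because
$i_s\le j_s$. So $\bigwedge x[2s-1,2s')=\bigwedge\varphi[i_s,j_{s'})$ for
$s\le s'$. If $(i_s,j_s)=(i,L(i))$, it follows that
$(x\U_hy)(2s-1)=(\varphi\U_I\psi)(i)$. The maps $\varphi\mapsto x$ and
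$\psi\mapsto y$, and the selection of these output letters, are window maps
with some constant outputs. Thus each operator costs $O(1)$ nodes. \qed

\section{Proof of Lemma~\ref{lem:runs}}

(a) Position $q$ lies in the image of a run $[i,j]$ of colour $1$ exactly when
$i\le\alpha(q)$ and $j\ge\beta(q)$. This says that the run meets
$[\beta(q),\alpha(q)]$ if $\beta(q)\le\alpha(q)$, and that it contains
$[\alpha(q),\beta(q)]$ if $\alpha(q)\le\beta(q)$. For colour $0$, exchange
$\alpha$ and $\beta$.

(b) Let $x^K$ agree with $x$ on $K$ and equal $1-e$ elsewhere, flanks included.
Its walls are the walls of $x$ that lie inside $K$ or bound $K$. In $x$, the
inner ones collide only with each other and the bounding ones never collide. By
induction on the instructions, they behave in the same way in $x^K$. So
$f(x^K)$ equals $e$ on the image of $K$. On $[1,n]$, the word $x'$ equals $e$
wherever $x^K$ does, and $f$ is monotone. \qed

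\section{Proof of Lemma~\ref{lem:peak}}

Two removable pairs cannot overlap. By~\eqref{eq:mono}, deleting one of them
can only increase the keys next to the other, which therefore stays removable.
Hence deletions commute, and the reduced list is unique. Its sequence of keys
has no interior local minimum, so it first increases and then decreases.

In the list of $[0,n+1]$, first delete the pairs that lie between consecutive
ones. They have $T=0$, while their neighbouring pairs have $T\ge1$. This leaves
the walls of $x$ and the two outermost walls.

Next delete the colliding pairs in chronological order. A pair that collides at
instruction $t$ has $T=t$. Its two neighbouring pairs are strictly ordered up
to and including that instruction, so they have $T>t$. Hence the pair is
removable.

What remains are the walls of $z$ and the outermost walls. All adjacent pairs
now have $T=\infty$, so their keys increase towards $p$ from both sides. The
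list is therefore reduced, and its peak encloses $p$. \qed

\section{Proof of Lemma~\ref{lem:halve}}

Selectors of form 4 are immediate. For the others, let $X$ and $Y$ be the
reduced lists of the two parts of a block. We may assume that both are
nonempty. By Lemma~\ref{lem:peak}, the reduced list $Z$ of the block is
obtained by reducing $XY$. Let $\tau_X,\tau_Y$ be the keys of the two peaks. We
use~\eqref{eq:mono} throughout.

\textbf{Step 1: bridges.} This step holds for any reduced lists with $X$ left
of $Y$. In a bridge $(d,a)$, the wall $d$ lies after the left peak wall of $X$.
Otherwise we would have $\kappa(d,a)>\kappa(d,d^+)>\kappa(d^-,d)$. If $(d,a)$
and $(e,b)$ are bridges with $d<e$, then
\[
\kappa(e,b)<\kappa(e^-,e)\le\kappa(d,d^+)<\kappa(d,a).
\]
So the greatest bridge has the leftmost $d$ of all bridges. Symmetrically, it
has the rightmost $a$.

\textbf{Step 2: the shape of $Z$.} Each list arising from $XY$ is a prefix of
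$X$, ending in some wall $x$, followed by a suffix of $Y$, beginning with some
wall $y$. Indeed, since $X$ and $Y$ are reduced, only $(x^-,x)$, $(x,y)$ and
$(y,y^+)$ can be removable. The first is removable only if both its walls lie
after the left peak wall of $X$. The second is removable only if it is a
bridge. The third is symmetric to the first. So the left peak wall of $X$ and
the right peak wall of $Y$ are never deleted. From now on, $(x,y)$ denotes this
\emph{junction} in the final list $Z$.

\textbf{Step 3: the type of $x$.} If there is no bridge, the walls of $X$ are
deleted in pairs, and so $x$ is falling. Otherwise let $(d,a)$ be the greatest
bridge. We claim that the whole segment from $d$ to $a$ can be deleted first.
As long as part of it remains, its first adjacent pair has key at most
$\kappa(d,a)$. The two pairs joining it to $d^-$ and $a^+$ have keys larger
than $\kappa(d,a)$. So its adjacent pair of least key is removable, which
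proves the claim. By Step 1 no bridge remains afterwards. Hence $x$ has the
type opposite to that of $d$.

\textbf{Step 4: stopping persists.} Let $w$ be a wall left of the current list,
or a wall of the list that is never deleted. Suppose that $s$ stops $w$. If
$s^-$ exists, then
\[
\kappa(s^-,s)\le\kappa(w,s)<\kappa(s,s^+).
\]
So $(s,s^+)$ is not removable, and in a reduced list $s$ lies at or before the
left peak wall. A deletion that spares $s$ leaves it stopping $w$. If $(s^-,s)$
is deleted, let $s'$ be the wall before this pair. Then $s'>w$, and $s'$ stops
$w$ afterwards, since
\[
\kappa(w,s')<\kappa(w,s)<\kappa(s,s^+)<\kappa(s',s^+).
\]

\textbf{Step 5: the junction.} Assume $\tau_X<\tau_Y$; the other case is
symmetric. Then $x$ is a peak wall of $X$. Otherwise the keys of $Z$ would
already be decreasing, and below $\tau_X$, at $(x^-,x)$. But further right $Z$
has a key of at least $\tau_Y$: either the peak of $Y$ survives, or $y$ is its
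right wall and $\kappa(x,y)>\tau_Y$. Thus $x$ is determined by its type.

No deleted wall of $Y$ stops $x$, since by Step 4 a wall would then remain
strictly between $x$ and $y$. If $y$ is not a peak wall of $Y$, then it stops
$x$, because $(y,y^+)$ is not removable. Hence $y=\hit(x,Y)$ if this is
defined, and otherwise $y$ is the peak wall of $Y$ of the type opposite to $x$.

By Steps 3 and 5, the walls $x$ and $y$ are selectors of forms 1 and 2 on the
parts, identified by boundedly many tests on the parts.

\textbf{Step 6: the selectors of $Z$.}

\emph{Peak.} The peak of $Z$ is the pair of largest key among the peak of $X$,
the peak of $Y$ and $(x,y)$. Here we use that $\kappa(x,y)>\tau_X$ if the peak
of $X$ does not survive, and likewise for $Y$. If $(x,y)$ is the largest, then
$y$ does not stop $x$, so by Step 5 both are peak walls of their parts. In all
cases we obtain selectors of form 1.

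\emph{Hit.} If $\hit(w,X)$ is defined, it survives and equals $\hit(w,Z)$.
Otherwise, if $x$ stops $w$ in $Z$, then $\hit(w,Z)=x$. Otherwise no wall of
$X$ stops $w$ in $Z$. By Step 4 the wall $\hit(w,Y)$, if defined, has then not
been deleted, because its replacement would lie in $X$. So in this last case
$\hit(w,Z)=\hit(w,Y)$. We obtain a selector of form 1 or 2.

\emph{Bridge.} Let $V$ be any reduced list right of $Z$. The bridges of $(Z,V)$
are exactly
\begin{itemize}
\item the bridges $(d,a)$ of $(X,V)$ with $d\le x$,
\item the bridges of $((x,y),V)$, and
\item the bridges of $(Y,V)$.
\end{itemize}
Indeed, $y$ is the only wall of $Z$ whose predecessor has changed. A bridge
$(d,a)$ of $(Y,V)$ has $d\ge y$ by Steps 1 and 2, and if $d=y$ it is also of
the second kind. By Step 1, if there is a bridge of the first kind, then the
greatest bridge of $(X,V)$ is of that kind. So the greatest bridge of $(Z,V)$
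is one of three greatest bridges, and tests identify which. If $V$ is the
reduced list of a block, apply the mirror image of this argument to each of the
three.

Selectors nested inside a selector are replaced first; by the above, they stay
within form 1, or within forms 1 and 2, as required. Hence every selector is
found to be undefined, or equal to a selector on the parts, after boundedly
many tests on the parts. One more such test answers the original one. \qed

\section{Proof of Lemma~\ref{lem:prune}}

Replace $D$ by a variable word, and follow the sketch by the map that takes the
disjunction of every prefix. By Lemma~\ref{lem:terms}(a) and the window maps in
its proof, the result is a planar map $C$. All its values lie in $0^*1^*$, and
they record the first $1$ of $S$. The other three variants use suffixes or
conjunctions instead, and the argument is the same.

Let $y$ be the word denoted by $D$. Given a wall $w$ between two letters of
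$y$, call $y'$ \emph{sharper at $w$} if the following holds on each side of
$w$: wherever $y'$ differs from $y$, it equals the letter of $y$ next to $w$ on
that side.

\begin{claim}
Either $C(y)\in\{C(\mathbf0),C(\mathbf1)\}$, or $y$ has a wall $w$ such that
$C(y')=C(y)$ for every $y'$ that is sharper at $w$.
\end{claim}

Take $g$ from Lemma~\ref{lem:const}. The words $C(\mathbf0)$ and $C(\mathbf1)$
differ on an interval, and on this interval $C=g$. If $g(y)$ is constant there,
the first alternative holds. Otherwise $g(y)$ has a wall inside the interval,
which is the final position of a wall $w$ of $y$. Apply
Lemma~\ref{lem:runs}(b) to the two runs next to $w$. It shows that $g(y')$, and
hence $C(y')$, has the same wall. A word in $0^*1^*$ is determined by its wall,
so the claim follows.

In the first alternative, we replace $D$ by a constant. In the second, it
suffices to find a replacement that is sharper at $w$.

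\textbf{Case $D$ is a fork.} Every wall of $y$ is a wall, of the same type, of
one of the branches. That branch has no other wall, so it is sharper at $w$.

\textbf{Case $D$ is a split} on $[p,q]$. Let $y_0$ and $y_1$ be its values with
$S_3:=0$ and $S_3:=1$, and let $t$ be its value with $S_2:=0$. Then
$y_0\le y\le y_1$ and $y=y_0\vee t$, where
\[
t(r)=\bigwedge S_1[r,q]\ \wedge\ \bigvee S_3[h(p),h(r)].
\]
In particular, $t\in0^*1^*$. Let $w$ lie between positions $r$ and $r+1$.
\begin{itemize}
\item If $w$ is falling, then $t$ is zero up to $r+1$. So $y_0=y$ left of $w$,
and $y_0$ is sharper.
\item If $w$ is rising and $t(r+1)=1$, then $w$ is the only wall of $t$, and
$t$ is sharper.
\item If $w$ is rising and $y_0(r+1)=1$, then $S_1(r)=0$ because $y(r)=0$. So
$y_1=y$ left of $w$, and $y_1$ is sharper. \qed
\end{itemize}

\section{Proof of Lemma~\ref{lem:restrict}}

We argue by induction on $S$. Pruning preserves values and makes the new
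branches and far parts pure. So only the two nontrivial cases need checking.

\textbf{Programs.} Let $x'$ be the extended word used by $P(H')$. It agrees
with $x$ on $H'$, and it continues on each side with the letter of $z$ at that
end of $H'$. If a run $K$ meets $H'$, then $x'$ has the colour of $K$ on all
positions of $K$ outside $H'$. By Lemma~\ref{lem:runs}(b), the words $f(x')$
and $f(x)$ therefore agree on the image of every run that meets $H'$.

If $I'$ and $J'$ meet, then $I'\cup J'\subseteq H$. By
Lemma~\ref{lem:runs}(a), the images of the runs meeting $I'\cup J'$ cover $W'$.
So $P(I'\cup J')$ is correct.

Suppose that $J'$ is left of $I'$, and put $M=[\max J',\min I']$. For $r\in W'$
we have $f(x)(r)=\bigvee z[\beta(r),\alpha(r)]$, and this interval contains
$M$. If $z$ has a $1$ in $M$, the result is constantly $1$. Otherwise, let $K$
be the run whose image contains $r$. If $K$ has colour $0$, it contains $M$ and
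so meets both $I'$ and $J'$. Both branches are then $0$ at $r$. If $K$ has
colour $1$, it meets $I'$ or $J'$, and that branch is $1$ at $r$.

Each of $I',J'$ lies either inside $H$ or outside it. On a window outside $H$
the word $x$ has no walls, so $z$ is constant there. This constant is $0$,
since the window meets $M$. No run of colour $1$ meets such a window, so its
branch may be omitted. The case in which $I'$ is left of $J'$ is dual.

\textbf{Until nodes.} On $W'$, the word $x\U_hy$ depends only on the letters in
$[p',h(q')]$. This settles the case in which $I'$ and $J'$ meet. Otherwise
$h(p')>q'$. For $r\in W'$, the letter $(x\U_hy)(r)$ is then $1$ exactly when
there is a witness inside $W'$, or when $x$ is $1$ on $[r,q']$ and there is a
witness in $(q',h(r)]$. The latter exists exactly when $j$ exists, $x$ is $1$
strictly between $q'$ and $j$, and $j\le h(r)$. In each of the three cases of
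the procedure, this condition equals $\bigvee S_3[h(p'),h(r)]$.

\textbf{Resources.} At a program we need the colour of the run containing a
given position, and whether this run reaches a second position. By
Lemma~\ref{lem:peak}, these are tests on the peak of the flanked word $x$. Both
positions are endpoints of $I'$ or $J'$. At an until node we need tests on
selectors of form 4. In both cases the words consist of boundedly many constant
and sketched intervals. Boundedly many applications of Lemma~\ref{lem:halve}
separate these intervals, and leave tests of kind (A).

Pruning asks tests on newly built sketches. Their windows are obtained from
$W'$ by passing repeatedly to $I'$, to $J'$, or to their union when they meet.
So they are no wider than $W'$, and these tests are of kind (B).

Finally, the recursion along $S$ has depth $O(k)$, and each level holds $O(1)$
sketches of $O(k^2)$ bits. Every position it uses is determined by $W$, $W'$
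and these bits. \qed

\end{document}
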